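\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\pc}{\mathrm{pc}}

\begin{document}

\title{Intersection hypergraphs of balls and the\\ neighborhood complexity of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a planar graph the balls of radius $r$ cut out $O(r^2|A|)$ different subsets from a vertex set $A$, and that the vertices have $O(r^3|A|)$ different distance-$r$ profiles on $A$. Both bounds are tight. They improve the $O(r^4|A|)$ bound of Joret and Rambaud and determine the neighborhood complexity and the profile complexity of planar graphs up to constant factors. Both follow from one statement, which holds on every fixed surface: if all radii are at most $r$, then the intersection hypergraph of $n$ balls with respect to balls has $O(r^2n)$ hyperedges. The proof uses that Voronoi regions in graphs behave like pseudo-disks.
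\end{abstract}

\section{Introduction}

The number of ways in which the balls of a graph can meet a given set of vertices is a basic measure of sparsity. It is used in kernelization, in metric compression and in identification problems. Reidl, S\'anchez Villaamil and Stavropoulos \cite{reidl} showed that a subgraph-closed class has bounded expansion exactly when, for every fixed radius, this number is linear in the size of the set. We are interested in how it depends on the radius when the graph is planar.

We approach this question through intersection hypergraphs, in the sense in which Keszegh \cite{keszegh} studied them for pseudo-disks. We begin with the definitions. All graphs are finite and undirected, $d$ denotes distance, and $r$ is a positive integer.

\begin{defi}
For a vertex $v$ and an integer $\rho\ge 0$, the \textbf{ball} $B(v,\rho)$ consists of the vertices at distance at most $\rho$ from $v$. Balls are regarded as different if their centers or their radii differ. The family of all balls of radius at most $r$ is denoted by $\F_r$.
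\end{defi}

\begin{defi}
Let $\B$ and $\F$ be families of balls. The \textbf{intersection hypergraph} $\I(\B,\F)$ of $\B$ with respect to (wrt.) $\F$ has vertex set $\B$. Its hyperedges are the different nonempty sets $H_F=\{B\in\B: B\cap F\neq\emptyset\}$, where $F\in\F$.
\end{defi}

Unlike in coloring problems, hyperedges of size $1$ are kept. Note that $B(a,\alpha)$ meets $B(v,\rho)$ if and only if $d(v,a)\le\alpha+\rho$.

\begin{defi}
Let $A$ be a nonempty set of vertices of $G$. The \textbf{neighborhood complexity} $\nc_r(G,A)$ is the number of different sets $B(v,r)\cap A$. The \textbf{$r$-profile} of $v$ is the function that maps $a\in A$ to $d(v,a)$ if this is at most $r$, and to $\infty$ otherwise. The \textbf{profile complexity} $\pc_r(G,A)$ is the number of different $r$-profiles.
\end{defi}

\subsection{Results related to neighborhood complexity}

Clearly $\nc_r(G,A)\le\pc_r(G,A)$. For planar graphs Soko{\l}owski \cite{sokolowski} gave a bound that is polynomial in $r$ and $|A|$, and conjectured that there is one which is polynomial in $r$ and linear in $|A|$. Joret and Rambaud proved this conjecture.

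\begin{thm}[\protect\cite{jr}]\label{thm:jr}
If $G$ is planar, then $\nc_r(G,A)$ and $\pc_r(G,A)$ are $O(r^4|A|)$. If $G$ has Euler genus $g$, then they are $O_g(r^5|A|)$.
\end{thm}

The known planar constructions (see \cite{jr,sokolowski}, and Claim \ref{claim:lower} below) give only $\Omega(r^2|A|)$ neighborhoods and $\Omega(r^3|A|)$ profiles. The corresponding gap for the profiles in graphs of bounded treewidth has since been closed.

\begin{thm}[\protect\cite{bbfqr}]
If $G$ has treewidth at most $t$, then $\pc_r(G,A)=O_t(r^{t+1}|A|)$, and this is tight.
\end{thm}

The planar case remained open, and it is listed as such in the recent paper \cite{berthe}. Our main result settles it.

\begin{thm}\label{thm:main}
Let $G$ be a graph of Euler genus at most $g$ and let $\B$ be a family of $n$ balls of radius at most $r$ in $G$. Then $\I(\B,\F_r)$ has $O((g+1)r^2n)$ hyperedges.
\end{thm}

The implied constant is absolute. Neighborhoods correspond to the case where the members of the first family are single vertices, and profiles to the case where the members of the second family are.

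\begin{corollary}\label{cor:main}
If $G$ has Euler genus at most $g$, then
\[
\nc_r(G,A)=O((g+1)r^2|A|)\qquad\text{and}\qquad \pc_r(G,A)=O((g+1)r^3|A|).
\]
For planar graphs, and hence for every fixed $g$, both bounds are tight.
\end{corollary}

The \emph{metric dimension} of a connected graph is the smallest size of a nonempty set $A$ such that every vertex is determined by its distances to the vertices of $A$. Beaudou et al.\ \cite{bdfhmp} studied how large a graph of diameter $D$ and metric dimension $b$ can be. For planar graphs Theorem \ref{thm:jr} gives the bound $O(bD^4)$. We get the right exponent.

\begin{corollary}\label{cor:metric}
A connected graph of Euler genus at most $g$, diameter $D\ge1$ and metric dimension $b$ has $O((g+1)bD^3)$ vertices. The exponent $3$ is best possible, even for planar graphs with $b\le3$.
\end{corollary}

\subsection{Results related to distances to a face}

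In the next two definitions, and in Sections \ref{sec:voronoi} and \ref{sec:patterns}, graphs are connected, edges have positive integer lengths, and parallel edges are allowed.

\begin{defi}
Given a root vertex $o$, let $f_v(x)=d(v,x)-d(v,o)$. For a vertex $a$ and an integer $\theta$, the set $V(a,\theta)=\{v: f_v(a)\le\theta\}$ is a \textbf{Voronoi region} with \textbf{site} $a$. The \textbf{signature} of a vertex wrt.\ a family of Voronoi regions is the subfamily of those regions that contain it.
\end{defi}

\begin{defi}
A \textbf{framed graph} is a graph embedded in a closed disk, together with $\ell\ge2$ different vertices $s_1,\dots,s_\ell$ lying on the boundary of the disk in this cyclic order. One of them is the root. The \textbf{perimeter} is $k=\sum_{i=1}^{\ell} d(s_i,s_{i+1})$, where $s_{\ell+1}=s_1$. The \textbf{pattern} of a vertex $v$ is the vector $(f_v(s_1),\dots,f_v(s_\ell))$.
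\end{defi}

Whether two vertices have the same pattern does not depend on which $s_i$ is the root. Li and Parter \cite{lp} proved that there are $O(k^3)$ patterns wrt.\ a face of length $k$, and Mozes, Wallheimer and Weimann \cite{mww} conjectured that there are $O(k^2)$. To our knowledge a proof of this conjecture was announced in 2026 by Fredslund-Hansen, Mozes and Weimann. It is also closely related to the quadratic bound for weakly separated families \cite{lz}. We claim no credit for it, although we include a short proof (Corollary \ref{cor:patterns}).

By cutting the graph open along shortest paths, one can get the bound on profiles from the quadratic bound on patterns. This does not give the bound on neighborhoods, since bringing a single vertex of $A$ to the boundary may add $\Theta(r)$ to the perimeter. Our main technical result says that a Voronoi region costs only as much as one unit of perimeter, however far its site is from the boundary.

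\begin{thm}\label{thm:disk}
Given $m$ Voronoi regions in a framed graph of perimeter $k$, the vertices have at most $7(k+m)^2$ different pairs (pattern, signature).
\end{thm}

The parity argument in Lemma \ref{lem:alternate} is in the style of \cite{keszegh}. There a Delaunay-edge is drawn as a concatenation of arcs, each confined to one pseudo-disk. A lemma of Buzaglo, Pinchasi and Rote \cite{bpr} shows, piece by piece, that independent edges cross evenly, and the Hanani--Tutte theorem then supplies a global parity obstruction. In our lemma we similarly assemble curves from arcs confined to Voronoi regions or to their complements. For us the global obstruction is the mod $2$ intersection form of the surface, in place of the Hanani--Tutte theorem.

Section \ref{sec:voronoi} shows that Voronoi regions behave like pseudo-disks. Theorem \ref{thm:disk} is proved in Section \ref{sec:patterns} and Theorem \ref{thm:main} in Section \ref{sec:balls}. The corollaries and the matching constructions are in Section \ref{sec:consequences}, and Section \ref{sec:discussion} contains some open problems.

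\section{Voronoi regions as pseudo-disks}\label{sec:voronoi}

We use two standard facts about curves in general position. First, two arcs in a closed disk, with four different endpoints on its boundary, cross an odd number of times if and only if their endpoints interleave. Second, on a closed surface $\Sigma$ of Euler genus $g$, the parity of the number of crossings of two closed curves is a bilinear form on the $g$-dimensional space $H_1(\Sigma;\mathbb Z_2)$. In particular, two closed curves in the plane cross evenly.

The role of the even crossing lemma of \cite{bpr} is played by the usual exchange property of shortest paths.

\begin{lemma}\label{lem:exchange}
If $f_u(x)-f_v(x)<f_u(y)-f_v(y)$, then every shortest path from $u$ to $x$ is vertex-disjoint from every shortest path from $v$ to $y$.
\end{lemma}

\begin{proof}
If two such paths meet, then exchanging their final parts gives $d(u,y)+d(v,x)\le d(u,x)+d(v,y)$. This is the negation of the assumed inequality.
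\end{proof}

\begin{obs}\label{obs:closed}
Let $U=V(a,\theta)$. If $v\in U$, then every shortest path from $v$ to $a$ lies in $U$. If $v\notin U$, then every shortest path from $v$ to $o$ avoids $U$.
\end{obs}

\begin{proof}
By the triangle inequality, $d(x,a)-d(x,o)$ does not increase while $x$ moves along a shortest path towards $a$, and it does not decrease while $x$ moves along a shortest path towards $o$.
\end{proof}

\begin{defi}
Given a linear order of the vertices and two vertex sets $U$ and $W$, an \textbf{alternating sequence} is an increasing sequence of vertices that belong alternately to $U\setminus W$ and to $W\setminus U$, starting with either one.
\end{defi}

For $g=0$ the first part of the next lemma says that Voronoi regions form an $ABAB$-free hypergraph, the combinatorial counterpart of stabbed pseudo-disks \cite{akp}. It is a form of the known fact that two bisectors with a common site cross at most twice \cite{gkmsw}.

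\begin{lemma}\label{lem:alternate}
The vertices of a rooted graph embedded in a surface of Euler genus $g$ can be ordered so that every alternating sequence of two Voronoi regions has length at most $2g+3$. For a framed graph (where $g=0$) we can also require that this length is at most $2$ whenever both sites are among $s_1,\dots,s_\ell$.
\end{lemma}

\begin{proof}
Let $T$ be a shortest path tree rooted at $o$ and let $N$ be a thin closed neighborhood of $T$, which is a disk. For every vertex $v$ mark a point $v^*\in\partial N$ next to $v$. Order the vertices as these points appear along $\partial N$, starting from $o^*$. In a framed graph choose $o^*$ outside the disk that contains the graph.

Let $U$ and $W$ be Voronoi regions with sites $a$ and $b$. For $u,u'\in U\setminus W$ we draw a closed curve $C(u,u')$ from three pieces: the path of $T$ between $u$ and $u'$, a shortest path from $u'$ to $a$, and a shortest path from $a$ to $u$. For $w,w'\in W\setminus U$ we draw $C'(w,w')$ in the same way, using $b$.

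We compare the two curves piece by piece. By Observation \ref{obs:closed}, the tree piece of $C$ avoids $W$, while the paths to $b$ lie in $W$. Likewise the tree piece of $C'$ avoids $U$, while the paths to $a$ lie in $U$. Since $f_u(a)-f_w(a)<0<f_u(b)-f_w(b)$, and the same holds with $u'$ or $w'$, the paths to $a$ are disjoint from the paths to $b$ by Lemma \ref{lem:exchange}. So only the two tree pieces can meet, and neither contains an endpoint of the other. Perturb the curves slightly into general position. The tree pieces can be extended inside $N$ to the marked points without creating crossings. Hence $C$ and $C'$ cross an odd number of times if and only if $\{u,u'\}$ and $\{w,w'\}$ interleave in our order.

Now let $u_0<w_0<u_1<w_1<\dots<u_t<w_t$ be an alternating sequence. For $1\le i,j\le t$, the curves $C(u_{i-1},u_i)$ and $C'(w_{j-1},w_j)$ cross oddly exactly when $j\in\{i-1,i\}$. The matrix of these parities is triangular with ones on the diagonal, so its rank over $\mathbb Z_2$ is $t$. Therefore $t\le g$, and there is no alternating sequence of length $2g+4$.

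Finally, let the graph be framed and let $a$ and $b$ be among the $s_i$. Suppose that $u<w<u'$ is alternating, where by symmetry $w\in W\setminus U$. Then $W$ is neither empty nor the whole vertex set, so $b\ne o$. Let $C'$ go from $w$ along $T$ to $o$, then through $o^*$ and outside the disk to $b$, and then back to $w$ along a shortest path. As before, $C(u,u')$ and $C'$ can cross only where their tree pieces meet. The corresponding arcs in $N$ have endpoints $u^*,u'^*$ and $o^*,w^*$, which interleave. Thus two closed curves in the plane cross oddly, a contradiction.
\end{proof}

Next we turn the regions into curves, as is done for $ABAB$-free hypergraphs in \cite{akp}.

\begin{lemma}\label{lem:curves}
Let $v_1<\dots<v_p$ be the vertices. To every member $U$ of a finite family of vertex sets we can assign a curve, the graph of a continuous piecewise linear function on $[1,p]$, with the following properties.
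\begin{itemize}
\item The point $(t,0)$ is strictly above the curve of $U$ if $v_t\in U$, and strictly below it otherwise.
\item The curves meet only in proper crossings, and no two crossings are on one vertical line.
\item If $\lambda\ge1$ and two sets have no alternating sequence longer than $\lambda$, then their curves cross at most $\lambda-1$ times.
\end{itemize}
\end{lemma}

\begin{proof}
For each $t$ sort the sets lexicographically by whether they contain $v_t,v_{t-1},\dots,v_1$ and then $v_{t+1},\dots,v_p$. Containment comes first, and ties are broken by a fixed order. On the line $x=t$ give the sets generic increasing heights in this order, negative exactly for those containing $v_t$. Interpolate linearly between these lines.

The order of $U$ and $W$ at $t$ is decided by the last vertex of $U\triangle W$ among $v_1,\dots,v_t$, or by the first vertex of $U\triangle W$ if there is no such vertex. It therefore changes only when two consecutive vertices of $U\triangle W$ belong to different ones of the two sets.
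\end{proof}

\begin{corollary}\label{cor:few}
In a rooted graph of Euler genus at most $g$ there are at most $2(g+1)n^2$ signatures wrt.\ $n\ge1$ Voronoi regions.
\end{corollary}

\begin{proof}
Take the curves given by Lemmas \ref{lem:alternate} and \ref{lem:curves} and sweep them with a vertical line. Every signature is at some moment an initial segment of the bottom-to-top order. We start with $n+1$ initial segments, and each of the at most $(2g+2)\binom n2$ crossings creates at most one more.
\end{proof}

\section{Counting patterns wrt.\ Voronoi regions}\label{sec:patterns}

\begin{defi}
A Voronoi region $U$ \textbf{splits} a pattern if this pattern belongs both to a vertex in $U$ and to a vertex outside $U$.
\end{defi}

The following lemma is the main step. Its bound does not depend on where the site is.

\begin{lemma}\label{lem:split}
In a framed graph of perimeter $k$, a Voronoi region splits at most $3k$ patterns.
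\end{lemma}

\begin{proof}
Let $U=V(a,\theta)$. For each split pattern $h=(h_1,\dots,h_\ell)$ fix vertices $u_h\in U$ and $v_h\notin U$ with this pattern. Fix also a shortest path $P_i$ from $v_h$ to $s_i$ for every $i$.

We first find an index $i$ such that
\begin{equation}\label{eq:sector}
\text{every walk from $a$ to $\{s_1,\dots,s_\ell\}$ meets $P_i\cup P_{i+1}$.}
\end{equation}
This is clear if $a$ lies on one of the paths, so assume that it does not. Join each $s_i$ to $s_{i+1}$ by an arc outside the disk, so that these arcs form a simple closed curve $\Gamma$ around the disk. The $i$th arc forms a closed curve $Z_i$ with $P_i$ and $P_{i+1}$. The winding numbers of $Z_1,\dots,Z_\ell$ around $a$ add up to that of $\Gamma$, so some $Z_i$ has odd winding number. A walk from $a$ to some $s_j$ that misses $P_i\cup P_{i+1}$ could be continued outside $\Gamma$ to infinity without meeting $Z_i$, which is impossible. This proves \eqref{eq:sector}. We fix one such $i$ and call it the \emph{sector} of $h$.

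We claim that a split pattern $h$ is determined by its sector $i$ and the number $h_{i+1}-h_i$. Suppose that $h\ne h'$ agree in both, and let
\[
\delta=h'_i-h_i=h'_{i+1}-h_{i+1}.
\]
Exchanging $h$ and $h'$ if necessary, we may assume that either $\delta>0$, or $\delta=0$ and $h'_j<h_j$ for some $j$. In the first case let $j$ be the index of the root, so that $h'_j=h_j=0$. In both cases $\delta\ge0$ and $h'_j-h_j<\delta$.

Let $u=u_{h'}$ and $v=v_h$. The function $f_u-f_v$ equals $\delta$ at $s_i$ and at $s_{i+1}$, and it is smaller than $\delta$ at $s_j$. It is also smaller than $\delta$ at $a$, because $f_u(a)\le\theta<f_v(a)$. By Lemma \ref{lem:exchange}, the shortest paths from $u$ to $a$ and from $u$ to $s_j$ avoid the paths $P_i$ and $P_{i+1}$ that start at $v$. Their concatenation contradicts \eqref{eq:sector}, and the claim follows.

Since $h_{i+1}-h_i$ is an integer of absolute value at most $d(s_i,s_{i+1})$, the number of split patterns is at most $\sum_i(2d(s_i,s_{i+1})+1)\le3k$.
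\end{proof}

\begin{corollary}\label{cor:patterns}
A framed graph of perimeter $k$ has at most $6k^2+1$ patterns.
\end{corollary}

\begin{proof}
Let $p_j$ be the number of patterns wrt.\ $s_1,\dots,s_j$, so that $p_1=1$. Let $d_j=d(s_j,s_{j+1})$ and take $s_j$ as the root. Passing from $j$ to $j+1$ appends to the pattern the value $f_v(s_{j+1})\in[-d_j,d_j]$. An old pattern that occurs with $q$ different values is split by at least $q-1$ of the $2d_j$ regions $V(s_{j+1},\theta)$ with $-d_j\le\theta<d_j$.

By the triangle inequality the perimeter of $s_1,\dots,s_j$ is at most $k$. So each of these regions splits at most $3k$ old patterns, by Lemma \ref{lem:split} if $j\ge2$ and trivially if $j=1$. Thus $p_{j+1}-p_j\le6kd_j$, and we sum over $j$.
\end{proof}

We also need the classical bound of Davenport and Schinzel \cite{ds}: a sequence on $s\ge1$ symbols with no two equal neighbors and no subsequence $x,y,x,y$ with $x\neq y$ has length at most $2s-1$.

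\begin{proof}[Proof of Theorem \ref{thm:disk}]
Call the $m$ given regions \emph{red}, and call the regions $V(s_i,\theta)$ with $|\theta|\le k$ \emph{blue}. As $|f_v(s_i)|\le k$, two vertices have the same pattern if and only if they lie in the same blue regions. Apply Lemmas \ref{lem:alternate} and \ref{lem:curves} to the red and blue regions together. Any two of the resulting curves cross at most twice, and two blue curves cross at most once. We identify the vertex $v_t$ with the point $(t,0)$.

Each red curve is cut by the other red curves in at most $2(m-1)$ points. We call the resulting pieces \emph{red arcs}. For a pattern $h$, let $Q_h$ be the set of points of the strip $[1,p]\times\mathbb R$ that are strictly on the same side of every blue curve as the vertices with pattern $h$. An \emph{incidence} is a pair $(e,h)$ such that the red arc $e$ meets $Q_h$ and the red region to which $e$ belongs splits $h$.

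\smallskip
\emph{A pattern that takes part in $q$ incidences occurs with at most $q+1$ signatures.} Let $v_t$ and $v_{t'}$ have pattern $h$. A blue curve below these two points and a blue curve above them cannot cross between $t$ and $t'$, since they would have to cross twice. Hence the two points are connected within $Q_h$. As $Q_h$ is open in the strip, it contains a polygonal path that visits all vertices with pattern $h$, avoids the crossings of red curves with each other, and meets the red curves transversally.

Along this path keep track of the set of those red curves that lie below the current point and whose regions split $h$. This set changes only when we cross an arc $e$ for which $(e,h)$ is an incidence. Every crossing of the same arc switches between the same two sets, so at most $q+1$ sets occur. The remaining red regions do not distinguish between vertices with pattern $h$, which proves the assertion.

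\smallskip
\emph{The arcs of one red curve take part in at most $6k+2m$ incidences.} Let $U$ be a red region. Follow its curve from left to right, and write down $h$ whenever the curve visits a set $Q_h$ such that $U$ splits $h$. By Lemma \ref{lem:split} at most $3k$ symbols are used. There is no subsequence $h,h',h,h'$ with $h\ne h'$, as some blue curve separates $Q_h$ from $Q_{h'}$, and it would be crossed three times. So the sequence consists of at most $6k$ maximal blocks of equal symbols.

These blocks span disjoint portions of the curve. Each of the at most $2(m-1)$ cut points lies in at most one such portion. Hence there are at most $6k+2m$ pairs of a portion and a red arc meeting it, and every incidence on this curve comes from such a pair.

\smallskip
Together with Corollary \ref{cor:patterns}, the two assertions bound the number of pairs (pattern, signature) by $6k^2+1+m(6k+2m)\le7(k+m)^2$.
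\end{proof}

\section{The intersection hypergraph of balls wrt.\ balls}\label{sec:balls}

We return to graphs with unit edge lengths, and first treat graphs of small radius. Reducing to small radius and cutting along shortest paths are standard steps, which also appear in \cite{jr}. What Theorem \ref{thm:disk} adds is that we can stop cutting while each piece still contains $\Theta(r)$ centers.

\begin{lemma}\label{lem:radius}
Theorem \ref{thm:main} holds if every vertex of $G$ is within distance $R=6r$ of a vertex $o$.
\end{lemma}

\begin{proof}
Suppose first that $1\le n\le8R$, and take $o$ as the root. For $F=B(v,\rho)\in\F_r$ let $\theta=\rho-d(v,o)$, which takes at most $2R$ values. The ball $F$ meets $B(a,\alpha)$ if and only if $v\in V(a,\alpha+\theta)$. By Corollary \ref{cor:few} there are at most $4(g+1)Rn^2\le32(g+1)R^2n$ hyperedges. From now on let $n>8R$.

\begin{itemize}
\item{Step 1: Triangulating.}

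Take an embedding of $G$, in a surface of Euler genus at most $g$, in which all faces are open disks (see \cite{mt}). Put a new vertex into every face and join it to all corners of the face by edges of length $R$. This creates no loops and does not change the distances between old vertices. All faces are now triangles. Extend a breadth-first search tree of $G$ rooted at $o$ to a spanning tree $T$ by attaching the new vertices as leaves. Every path in $T$ has length at most $4R$.

The duals of the edges outside $T$ contain a spanning tree $T^*$ of the dual graph (a tree-cotree decomposition \cite{eppstein}). Let $X$ be the set of edges that are neither in $T$ nor dual to an edge of $T^*$. By Euler's formula $|X|\le g$.

\item{Step 2: Grouping the triangles.}

Assign each member of $\B$ to a triangle incident to its center. A triangle receives at most $3(r+1)\le R$ balls. Its \emph{weight} is the number of these balls plus $R$ for each of its sides that belongs to $X$. Thus every weight is at most $4R$, and the total weight is at most $n+2gR$.

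Root $T^*$ at a leaf, so that every node has at most two children, and define \emph{loads} from the bottom up. The load of a node is its weight plus a contribution from each child. A child of load less than $2R$ contributes its load. Any other child contributes $R$, and we cut the edge leading to it. Every load is then at most $8R$.

Suppose that $q$ edges are cut. In each of the $q+1$ components, the load of the top node is the weight of the component plus $R$ for every cut edge hanging from it. Summing over the components gives $2Rq\le n+2gR+Rq$, so $q\le n/R+2g$. Also $q\ge1$, because $n>8R$. Let $Y$ consist of $X$ and the edges dual to the cut edges. Each component has at most $8R$ balls assigned to it. Among the sides of its triangles, at least one and at most $9$ belong to $Y$.

\item{Step 3: Cutting the surface.}

The faces of $T\cup Y$ correspond to the $q+1$ components. Each is an open disk, as it consists of triangles glued together along a tree. Repeatedly delete vertices of degree $1$ from $T\cup Y$, and call the result $K$. Since $Y\neq\emptyset$, the graph $K$ contains a cycle, and its faces are still open disks. A face of $K$ has the centers of at most $8R$ members of $\B$ in its interior.

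The boundary walk of a face of $K$ never turns back along the edge it has just used. Hence between two consecutive edges of $Y$ it follows a path of $T$, and its total length is at most $9(R+4R)=45R$.

Cut the surface along $K$. Each face becomes a closed disk, which carries a graph $J$ formed by a copy of the boundary walk and by the vertices and edges inside the face. We frame $J$ by all its boundary vertices $s_1,\dots,s_\ell$, with root $s_1$. Its perimeter is at most $45R$. From any vertex of $J$ we can reach the boundary along $T$ within distance $4R$. So $J$ is connected, and $d_J(v,s_1)\le49R$ for every vertex $v$ of $J$.

\item{Step 4: Counting in one disk.}

Consider the balls $F=B(v,\rho)\in\F_r$ whose center has a copy in $J$, which we also denote by $v$. Let $\theta=\rho-d_J(v,s_1)$, which takes $O(R)$ values. A shortest path from $v$ to a vertex $a$ either stays inside the face, or has a first vertex on $K$. Therefore $F$ meets $B(a,\alpha)$ if and only if
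\[
\begin{aligned}
&f_v(s_i)+d(s_i,a)\le\alpha+\theta\ \text{ for some } i,\quad\text{or}\\
&a\text{ is inside the face and }v\in V(a,\alpha+\theta).
\end{aligned}
\]
Here $f_v$ and the Voronoi regions are taken in $J$, while $d(s_i,a)$ is measured in the uncut graph and does not depend on $F$. So for fixed $\theta$ the set $H_F$ is determined by the pattern of $v$ and by its signature wrt.\ at most $8R$ Voronoi regions. By Theorem \ref{thm:disk} there are $O(R^2)$ possibilities for each $\theta$, and $O(R^3)$ in all.
\end{itemize}

Every vertex has a copy in one of the $q+1$ disks. The number of hyperedges is thus $O((n/R+g+1)R^3)$, which is $O((g+1)R^2n)$ since $n>8R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The components of $G$ can be treated separately, so let $G$ be connected. We use a layering in the manner of Baker \cite{baker}. Fix a vertex $z$, and let the \emph{level} of a vertex be its distance from $z$. For $j\ge0$ let $L_j$ be the set of vertices with level in $[2r(j-1),2r(j+2))$, and let $\B_j$ consist of the members of $\B$ centered in $L_j$. Then $\sum_j|\B_j|\le3n$.

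Obtain $G_j$ from $G$ by deleting the vertices of level at least $2r(j+2)$ and, if $j\ge2$, contracting the connected set of vertices of level less than $2r(j-1)$ into $z$. This is a minor of $G$, so its Euler genus is at most $g$. All its vertices are within distance $6r$ of $z$.

Let $F=B(v,\rho)\in\F_r$, where the level of $v$ is in $[2rj,2r(j+1))$. Both in $G$ and in $G_j$, every path of length at most $2r$ from $v$ stays in $L_j$. Hence $H_F\subseteq\B_j$, and $H_F$ is the same whether the balls are taken in $G$ or in $G_j$. By Lemma \ref{lem:radius} these balls $F$ give $O((g+1)r^2|\B_j|)$ hyperedges. Summing over $j$ finishes the proof.
\end{proof}

\section{Consequences}\label{sec:consequences}

We start with a simple version of the known lower bounds.

\begin{claim}\label{claim:lower}
For every $r\ge3$ there are planar graphs $G$ with arbitrarily large sets $A$ such that $\pc_r(G,A)\ge r^3|A|/81$, and also ones such that $\nc_r(G,A)\ge r^2|A|/81$.
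\end{claim}

\begin{proof}
Let $t=\lfloor r/3\rfloor$. Take the grid on $\{0,\dots,t\}^2$ and attach a pendant path of length $t$ to each of its vertices. The vertex at depth $z$ on the path at $(x,y)$ has distances
\[
x+y+z,\qquad t-x+y+z,\qquad t+x-y+z
\]
from the corners $(0,0)$, $(t,0)$ and $(0,t)$. These numbers are at most $r$, and they determine $(x,y,z)$. So there are $(t+1)^3\ge(r+1)^3/27$ profiles on the three corners.

For neighborhoods, attach a further path of length $r$ to each of the three corners, and let $A$ consist of the $3(r+1)$ vertices of these paths. If $v$ is one of the earlier vertices, then $B(v,r)$ contains exactly $r+1-d(v,c)$ vertices of the path at the corner $c$. So we get $(t+1)^3$ different nonempty sets $B(v,r)\cap A$. In both cases, taking disjoint copies makes $A$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For the first bound apply Theorem \ref{thm:main} to $\B=\{B(a,0):a\in A\}$. For the second apply it to the $(r+1)|A|$ balls $B(a,\alpha)$ with $a\in A$ and $0\le\alpha\le r$. The $r$-profile of $v$ is then determined by $H_{B(v,0)}$. In both cases the empty set adds at most one to the count. Tightness is Claim \ref{claim:lower}.
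\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:metric}]
There is a set of $b$ vertices on which all vertices have different $D$-profiles, so the bound follows from Corollary \ref{cor:main}. The grid with pendant paths in the proof of Claim \ref{claim:lower} has $(t+1)^3$ vertices, diameter $4t$ and metric dimension at most $3$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Corollary \ref{cor:main} gives slightly more than is stated: the bound $O((g+1)r^2|A|)$ counts the subsets cut out by the balls of all radii up to $r$ together. By subdividing edges, the corollary also extends to graphs with positive integer edge lengths.

Our bounds are tight on every fixed surface, but we made no attempt to optimize their dependence on the surface.

\begin{problem}
What is the right dependence on $g$ in Theorem \ref{thm:main}? Is the number of hyperedges always $O(r^2n+gr^3)$?
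\end{problem}

It is also natural to return to pseudo-disks and consider balls in their intersection graphs. There two paths can cross without sharing a vertex, and switching from one to the other may cost an extra step. The proof of Lemma \ref{lem:split} has no room for such a loss.

\begin{problem}
Let $G$ be the intersection graph of a family of pseudo-disks that covers every point of the plane at most $c$ times. Is it true that $\nc_r(G,A)=O_c(r^2|A|)$?
\end{problem}

\end{document}
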